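\documentclass{elsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Po}{\mathcal P}
\newcommand{\As}{{\mathcal As}}
\newcommand{\Com}{{\mathcal Com}}
\newcommand{\Mag}{{\mathcal Mag}}
\newcommand{\Cmg}{{\mathcal Cmg}}
\newcommand{\g}{\mathfrak g}
\newcommand{\tor}{\mathfrak t}
\newcommand{\m}{\mathfrak m}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\hA}{\widehat A}
\newcommand{\hU}{\widehat A_{\g}}
\newcommand{\hn}{\widehat\nabla}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}

\begin{document}
\begin{frontmatter}

\title{On the quantization of Hopf algebras over operads}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By the theorem of Etingof and Kazhdan, every co-Poisson Hopf algebra over the operad $\As$ can be quantized. We show that this theorem characterizes associativity. If a set operad $\Po$ with unit is generated in bounded arity, but not by associative products, then there are co-Poisson $\Po$-Hopf algebras which have no quantization. Among such operads with one product, the theorem therefore holds exactly for $\As$ and $\Com$. It fails for all the free operads $\Mag_N$. The counterexamples have finite dimensional spaces of primitive elements, and the obstruction can occur at arbitrarily high order.
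\end{abstract}
\begin{keyword}
Operad \sep Hopf algebra \sep quantization \sep formal loop \sep Poisson structure

\MSC 16T05 \sep 17A50 \sep 17B37 \sep 18M60 \sep 53D55
\end{keyword}
\end{frontmatter}

\section*{Introduction}

Much of the theory of Hopf algebras survives when the multiplication is not associative. Shestakov and Umirbaev \cite{SU} determined the primitive operations in free non-associative algebras. Holtkamp \cite{Ho} proved a Poincar\'e-Birkhoff-Witt theorem over the free operads $\Mag_N$, which have one generator in each arity from $2$ to $N$. P\'erez-Izquierdo \cite{PI} obtained a Cartier-Milnor-Moore theorem, with Sabinin algebras in the role of Lie algebras. The corresponding geometric objects are the formal loops, see \cite{MP}. All these results concern cocommutative Hopf algebras.

In the associative theory, the passage to non-cocommutative Hopf algebras is made by quantization. The first order term of a deformation of a cocommutative Hopf algebra is a co-Poisson structure \cite{Dr}, and Etingof and Kazhdan \cite{EK} proved that every co-Poisson structure occurs. Non-associative analogues of the resulting quantum groups were asked for by Mostovoy, P\'erez-Izquierdo and Shestakov, see \cite{MPS}, Section 9. The closest results known to us say that the enveloping algebra of the traceless octonions is rigid among Moufang-Hopf algebras \cite{MaP,PS}. They leave open whether a co-Poisson structure, when there is one, can always be quantized. Over a free operad one might expect this to be easier than over $\As$, since there is no relation to preserve.

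The opposite is true. Let $\Po$ be a set operad with unit which is generated by operations of bounded arity, and let the ground field have characteristic $0$. Our main result (Theorem \ref{thmmain}) is the following.

\begin{quote}
\emph{If $\Po$ is not generated by associative binary operations, then for every $r$ there is a co-Poisson $\Po$-Hopf algebra which can be quantized modulo $\hbar^r$, but has no quantization.}
\end{quote}

The examples are connected graded, and their spaces of primitive elements are finite dimensional. We conclude that, for such operads with one product, the Etingof-Kazhdan theorem holds if and only if $\Po$ is $\As$ or $\Com$. In particular, a variety of unitary algebras which is closed under tensor products satisfies this theorem if and only if it is associative.

The source of the obstruction is the phenomenon found by Groenewold \cite{Gr}: a relation between Poisson brackets of polynomials in $P,Q$ can fail for their commutators. We use the identity
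\begin{equation*}
4\ad(Q)\ad(Q^3)-3\ad(Q^2)^2=\ad(Q)^4
\end{equation*}
and its higher analogues. It holds for commutators, whereas for Poisson brackets the left hand side is zero. Obstructions of a related kind are known for Hamiltonian actions \cite{Ta} and for modules \cite{Wi}. We have to build such a relation into the operations of a finite dimensional formal Poisson manifold, and then to exclude every deformation, including those which change the Poisson bracket and the operations at higher order.

\medskip

In Section 1, we show that an operad as above contains an operation which can be traced through all compositions.
\newline
In Section 2, we define co-Poisson $\Po$-Hopf algebras and their quantizations.
\newline
In Section 3, we construct the examples and quantize them to a prescribed finite order.
\newline
In Section 4, we prove that every quantization of these examples can be made homogeneous, and in Section 5 that no homogeneous quantization exists.
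\newline
In Section 6, we draw the conclusions and say which cases remain undecided here.

\begin{section}{Unitary operads and trees}\label{sectrees}

\begin{defn}
A unitary operad is an operad $\Po$ in the category of sets with $\Po(0)=\{\eta\}$ and $\Po(1)=\{\id\}$. For $\alpha\in\Po(n)$ and $T\subseteq\{1,\ldots,n\}$, the restriction $\alpha\vert T$ is obtained by substituting $\eta$ for the arguments outside $T$. The elements of $\Po(2)$ are called products. We say that $\Po$ has one product if $\Po(2)=\{\mu,\mu^{\rm op}\}$ for some $\mu$, where $\mu=\mu^{\rm op}$ is allowed.
\end{defn}

The operads $\As$ and $\Com$ are unitary. So is the operad $\Mag_N$, $2\leq N\leq\omega$, which is freely generated by operations $\vee^2,\vee^3,\ldots$ of arity at most $N$. Here substituting $\eta$ into $\vee^k$ gives $\vee^{k-1}$, with $\vee^1=\id$, see \cite{Ho}. Symmetric generators give the operads $\Cmg_N$. We write $\Mag=\Mag_2$ and $\Cmg=\Cmg_2$. All these operads have one product.

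In the rest of this section, and in Section \ref{secexample}, we assume that $\Po$ is generated by operations of bounded arity, but not by associative products. Let $k\geq 2$ be minimal such that $\Po$ is generated by operations of arity $\leq k$. We choose a non-empty $\Sigma_k$-stable set $W\subseteq\Po(k)$ as follows.
\begin{itemize}
\item[(a)] If $k\geq 3$, then $W$ consists of the $k$-ary operations which are not composites of operations of arity $<k$.
\item[(b)] If $k=2$, then $W=\{\mu,\mu^{\rm op}\}$ for a non-associative product $\mu$.
\end{itemize}

Every operation $\alpha\in\Po(n)$, $n\geq 1$, is presented by a rooted tree with leaves $1,\ldots,n$, whose inner vertices are labeled by operations of arity between $2$ and $k$. The restriction $\alpha\vert T$ is presented by the reduced subtree spanned by $T$, with restricted labels.

A vertex with label in $W$ determines $k$ disjoint sets of leaves $B_1,\ldots,B_k$, one for each incoming edge. We call $\{B_1,\ldots,B_k\}$ a node, and the $B_s$ its blocks. A transversal of the node is a set consisting of one leaf from each block. The following lemma is an instance of the uniqueness of substitution decompositions, cf.\ \cite{MR}.

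\begin{lem}\label{lemnodes}
The set of nodes depends only on $\alpha$, and not on the tree presenting it.
\end{lem}

\begin{pf}
1) Let $T$ be a set of $k$ leaves. If $T$ meets $k$ incoming branches of some vertex, then $\alpha\vert T$ is the label of this vertex, up to a permutation. Otherwise $\alpha\vert T$ is a composite of operations of arity $<k$. So $T$ is a transversal of a node if and only if $\alpha\vert T\in W$.

A node is determined by the set of its transversals, and any two of these are connected by a sequence of changes of one leaf. It therefore suffices to decide from $\alpha$ whether two transversals with $k-1$ common leaves belong to the same node.
\newline
2) Transversals of different nodes have at most one common leaf, since either the two nodes are disjoint or one of them lies in a block of the other. This settles the case $k\geq 3$.
\newline
3) Let $k=2$, and let $\{x,y\}$ and $\{x,y'\}$ be distinct transversals. If they belong to the same node, then $\alpha\vert\{x,y,y'\}$ has the form $\beta(x,\beta'(y,y'))$. If they do not, it has the form $\nu(\nu'(x,y),y')$, after exchanging $y$ and $y'$ if necessary. Suppose that it has both forms. Restriction to the three pairs gives $\beta=\nu'=\nu=\beta'$, so that $\beta$ is associative. This is impossible, since $\beta=\alpha\vert\{x,y\}\in W$.
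\qed
\end{pf}

\end{section}

\begin{section}{Co-Poisson $\Po$-Hopf algebras}

Let $K$ be a field of characteristic $0$, and let $\Po$ be a unitary operad with $\Po(2)\neq\emptyset$. A $\Po$-Hopf algebra is a $\Po$-algebra $H$ in the category of coassociative counitary coalgebras. For $\Mag_N$ this is the compatibility used in \cite{Ho}.

Let $H$ be connected and cocommutative, with a finite dimensional space of primitive elements. By the Poincar\'e-Birkhoff-Witt theorem (see \cite{PI}), its dual is a power series algebra $A=K[[x_1,\ldots,x_d]]$. We denote the maximal ideal by $\m$. The operations $\alpha\in\Po(n)$ become continuous algebra morphisms $\nabla_\alpha:A\to A^{\otimes n}$, and $\nabla_\eta$ is the augmentation $\varepsilon$. Here and below, tensor products are completed.

\begin{defn}
A co-Poisson $\Po$-Hopf algebra is an $H$ as above, together with a map $\delta:H\to H\otimes H$ whose dual is a Poisson bracket on $A$ for which all $\nabla_\alpha$ are Poisson morphisms.

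A quantization of $H$ is a $\Po$-Hopf algebra structure on $H[[\hbar]]$ over $K[[\hbar]]$ which reduces to the given one modulo $\hbar$ and satisfies $\Delta-\Delta^{\rm op}\equiv\hbar\delta$ modulo $\hbar^2$. Quantizations modulo $\hbar^r$, $r\geq 2$, are defined in the same way over $K[\hbar]/(\hbar^r)$.

We say that the Etingof-Kazhdan theorem holds for $\Po$ if every co-Poisson $\Po$-Hopf algebra has a quantization.
\end{defn}

Thus a co-Poisson $\Mag$-Hopf algebra is a formal loop with a Poisson structure for which the multiplication is a Poisson map.

We will work with the duals. A deformation of the Poisson algebra $A$ is a continuous associative $K[[\hbar]]$-algebra structure on $\hA=A[[\hbar]]$ which reduces to $A$ and satisfies $[x,y]\equiv\hbar\{x,y\}$ modulo $\hbar^2$. Square brackets and $\ad$ always refer to commutators. A quantization of $H$ is the same as a deformation $\hA$, together with continuous algebra morphisms $\hn_\alpha:\hA\to\hA^{\otimes n}$ which lift the $\nabla_\alpha$ and satisfy the identities of the operad.

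The algebra $\hA$ is local, and it is the inverse limit of its finite dimensional quotients by the closed powers of the maximal ideal. If we choose lifts of the $x_i$ and an ordering of them, every element of $\hA$ is uniquely a series in $\hbar$ and the ordered monomials.

For an element $x$ of $A$ or $\hA$, we write $x^{(s)}$ for its copy in the $s$-th factor of a tensor power, and we set $x^+=\sum_s x^{(s)}$.

\end{section}

\begin{section}{A family of examples}\label{secexample}

\begin{subsection}{The Lie algebra}

From now on we fix an integer $m\geq 2$ and set $n=4m-1$. The indices $i,j$ run from $1$ to $2m-1$. Consider the quadratic form
\begin{equation*}
\rho(D)=\sum_{i=1}^{2m-1}(-1)^i\binom{2m}{i}D_iD_{2m-i}.
\end{equation*}
By the binomial theorem, $\rho(x-y,x^2-y^2,\ldots)=-2(x-y)^{2m}$. Let $x$ and $y$ be left and right multiplication by an element $Q$ of an associative algebra. Then we get
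\begin{equation}\label{eqrho}
\rho\bigl(\ad Q,\ad Q^2,\ldots,\ad Q^{2m-1}\bigr)=-2(\ad Q)^{2m}.
\end{equation}

Let $R$ be the quotient of $K[D_1,\ldots,D_{2m-1}]$ by $\rho$ and by all monomials of degree $n+1$. We choose a basis of $R$ consisting of monomials $\theta$. The degree $\ell(\theta)$ is called the level of $\theta$, and $\vert\theta\vert$ denotes the sum of the indices of its factors. Let $U=R^*$, with dual basis $u_\theta$, and let $u_0$ be the basis element dual to $1$. Since $\rho$ is homogeneous for both gradings, so are $R$ and $U$. We write $U_\ell$ for the part of level $\ell$.

The Lie algebra $\g$ is the direct sum of $U$, a $3$-dimensional abelian Lie algebra $\tor$, and the span of elements $p,q,z,v,a_1,\ldots,a_{2m-1},f$. The basis elements have the following weights $(\chi,\gamma,\sigma)\in\Z^3$.
\begin{equation*}
\begin{array}{c|c|c|c|c|c|c}
\tor,\ z& p&q&v&a_i&f&u_\theta\\ \hline
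(0,0,0)&(1,0,0)&(-1,0,0)&(0,1,0)&(-i,1,0)&(0,0,1)&(\vert\theta\vert-n,-\ell(\theta),1)
\end{array}
\end{equation*}
We call $\chi$ the charge. The three basis elements of $\tor$ act diagonally, with eigenvalues $\chi,\gamma,\sigma$. The only other non-zero brackets are
\begin{equation*}
\{p,q\}=z,\qquad \{a_i,u\}=-u\circ D_i\quad(u\in U).
\end{equation*}
These brackets are homogeneous, and the $a_i$ act on $U$ by commuting operators. So $\g$ is a Lie algebra. We note two properties of this action.
\begin{itemize}
\item[(U1)] The form $\rho$, evaluated at the operators $\{a_i,\cdot\}$, is zero on $U$.
\item[(U2)] For $\ell\geq 1$, no non-zero element of $U_\ell$ is annihilated by all $a_i$.
\end{itemize}
The second holds because $R$ is generated by the $D_i$.

Let $A$ be the completed symmetric algebra of $\g$, with its linear Poisson bracket. Let $\hU$ be its standard deformation, which is generated by $\g$ with the relations $[x,y]=\hbar\{x,y\}$.

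\end{subsection}

\begin{subsection}{A $k$-ary operation}

In $\hU^{\otimes k}$, we set
\begin{equation*}
\zeta_s=\bigl(kz^{(s)}-z^+\bigr)\prod_{s'\neq s}z^{(s')},
\end{equation*}
\begin{equation*}
P=\sum_s\zeta_sp^{(s)},\qquad Q=\sum_s\zeta_sq^{(s)},\qquad w=\sum_s\zeta_s^2z^{(s)}.
\end{equation*}
Then $[P,Q]=\hbar w$, and $w$ is central and non-zero. Since $\sum_s\zeta_sz^{(s)}=0$, the elements $P$ and $Q$ commute with $p^+$ and $q^+$. On the algebra generated by $P,Q,w,v^+$, we have the commuting operators
\begin{equation*}
\D_i=\hbar^{-1}\ad(v^+Q^i).
\end{equation*}
We define a linear map $\varphi:\g\to\hU^{\otimes k}$ by
\begin{equation*}
\varphi(a_i)=v^+Q^i,\qquad \varphi(f)=\sum_\theta\bigl(\theta(\D)P^n\bigr)\,u_\theta^+,
\end{equation*}
and by $\varphi=0$ on the other basis elements. Let $\g_0$ be the span of $p,q,z,v$ and $U$.

\begin{lem}\label{lemoperation}
\begin{itemize}
\item[(i)] Each $\varphi(x)$ is $\Sigma_k$-invariant and lies in the subalgebra generated by the copies of $\g_0$. It vanishes when $\varepsilon$ is applied to any one factor.
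\item[(ii)] The map $x\mapsto x^++\varphi(x)$ defines an algebra morphism $\hU\to\hU^{\otimes k}$ modulo $\hbar^{2m-1}$. Its reduction $\nabla:A\to A^{\otimes k}$ is a Poisson morphism which preserves weights.
\end{itemize}
\end{lem}

\begin{pf}
1) The elements $P,Q,w$ are $\Sigma_k$-invariant, and they vanish when $\varepsilon$ is applied to one factor. Each $\theta(\D)P^n$ is a $K[\hbar]$-linear combination of monomials in $v^+,w,Q,P$ of total degree $n$ in $w$ and $P$. This gives (i).
\newline
2) Let $\tilde x=x^++\varphi(x)$. We have to check that $[\tilde x,\tilde y]\equiv\hbar\widetilde{\{x,y\}}$ modulo $\hbar^{2m-1}$. This holds for $x\in\tor$, because $\varphi$ preserves weights. It holds for $x\in\g_0$, because then $x^+$ commutes with all $\varphi(y)$. It is clear for $x=a_i$, $y=a_j$. There remains
\begin{equation}\label{eqaf}
\hbar^{-1}[\tilde a_i,\tilde f]=\sum_\theta\bigl(\D_i\theta(\D)P^n\bigr)u_\theta^+
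+\sum_\theta\bigl(\theta(\D)P^n\bigr)\{a_i,u_\theta\}^+.
\end{equation}
Each $\D_i$ lowers the degree in $P$, so $P^n$ is annihilated by any $n+1$ of them. By (\ref{eqrho}), the operator $\rho(\D)=-2\hbar^{-2}(v^+)^2(\ad Q)^{2m}$ is divisible by $\hbar^{2m-2}$. Hence $\theta\mapsto\theta(\D)P^n$ is a morphism of $K[D]$-modules on $R$, modulo $\hbar^{2m-2}$. In $R\otimes U$ we have
\begin{equation*}
\sum_\theta D_i\theta\otimes u_\theta+\sum_\theta\theta\otimes\{a_i,u_\theta\}=0.
\end{equation*}
So (\ref{eqaf}) vanishes modulo $\hbar^{2m-2}$. As $2m-1\geq 2$, the reduction $\nabla$ preserves the Poisson bracket.
\qed
\end{pf}

\begin{prop}\label{propexample}
Let $\Po$, $k$ and $W$ be as in Section \ref{sectrees}. Then $A$ is the dual of a connected graded co-Poisson $\Po$-Hopf algebra $H_m$ with $\nabla_\alpha=\nabla$ for $\alpha\in W$. It is defined over $\Q$ and has a quantization modulo $\hbar^{2m-1}$.
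\end{prop}

\begin{pf}
1) We work in $\hU$ modulo $\hbar^{2m-1}$. Given a tree presenting $\alpha$, we attach the morphism of Lemma \ref{lemoperation} to the vertices with label in $W$, and the morphism $x\mapsto x^+$ to the other vertices. Let $\hn_\alpha$ be the composite along the tree. All these morphisms agree with $x\mapsto x^+$ on $\g_0$. By Lemma \ref{lemoperation}(i), we obtain
\begin{equation}\label{eqnodes}
\hn_\alpha(x)=x^++\sum_{\text{nodes}}\varphi(x)(B_1,\ldots,B_k)\qquad(x\in\g),
\end{equation}
where $\varphi(x)(B_1,\ldots,B_k)$ results from $\varphi(x)$ by replacing $y^{(s)}$ by $\sum_{b\in B_s}y^{(b)}$, for all $y\in\g_0$.

By Lemma \ref{lemnodes}, $\hn_\alpha$ does not depend on the tree. Hence it is compatible with composition and with permutations. Applying $\varepsilon$ to one factor removes a leaf from (\ref{eqnodes}). If a block becomes empty, then the node disappears from the restricted tree, and its term vanishes by Lemma \ref{lemoperation}(i). So we also have compatibility with $\eta$. Reduction modulo $\hbar$ gives the Poisson morphisms $\nabla_\alpha$.
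\newline
2) Give degree $1$ to $\tor,p,q,z,v$, degree $(k+1)i+1$ to $a_i$, a large degree $d$ to $f$, and degree $d-(k+1)(n+\vert\theta\vert)$ to $u_\theta$. These degrees are positive, and the $\nabla_\alpha$ preserve them. So $H_m$ is connected graded.
\qed
\end{pf}

\begin{exmp}{\rm
For $\Po=\Mag$ and $m=2$, we have $\dim U=64$ and $\dim\g=75$. The corresponding loop is commutative and has a polynomial multiplication. It is a central extension of one vector group by another, and its Poisson structure is linear.
}
\end{exmp}

\end{subsection}
\end{section}

\begin{section}{Weights on deformations}

Let $\hA$ be an arbitrary deformation of $A$, and let $\hn:\hA\to\hA^{\otimes k}$ be a continuous algebra morphism lifting $\nabla$. Such a pair persists under extension of the field. We may therefore assume that there is an element $t\in\tor$ for which the eigenvalue map $\lambda\mapsto\lambda(t)$ is injective on $\Z^3$. The following argument is the usual Poincar\'e-Dulac normalization.

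\begin{lem}\label{lemweights}
There is an algebra grading $\hA=\prod_{\lambda\in\Z^3}\hA^\lambda$, with $\hbar$ of weight $0$, which lifts the grading of $A$. The morphism $\hn$ can be replaced by a lift of $\nabla$ which preserves weights.
\end{lem}

\begin{pf}
1) Let $\hat t$ be a lift of $t$. The derivation $\partial=\hbar^{-1}\ad\hat t$ preserves the maximal ideal, so it acts on the finite dimensional quotients by its closed powers. On each $\hbar^c\hA/\hbar^{c+1}\hA\cong A$ it acts as $\{t,\cdot\}$, which is diagonal with eigenvalues $\lambda(t)$. The generalized eigenspaces of $\partial$ give the grading.
\newline
2) We grade $C=\hA^{\otimes k}$ by total weight. The element $\hn(\hat t)$ is congruent to $t^+$ modulo $\hbar$, so its components of non-zero weight are divisible by $\hbar$. Suppose that they are $\hbar^cy_\lambda$, with $c\geq 1$. Set $y=\sum_{\lambda\neq 0}y_\lambda/\lambda(t)$. Since $\ad y$ is divisible by $\hbar$, the automorphism $\psi=\exp(\hbar^{c-1}\ad y)$ of $C$ is defined and is the identity modulo $\hbar^c$. We have
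\begin{equation*}
\psi\hn(\hat t)\equiv\hn(\hat t)-\hbar^c\sum_{\lambda\neq 0}y_\lambda \pmod{\hbar^{c+1}}.
\end{equation*}
We replace $\hn$ by $\psi\hn$ and repeat. The process converges, and in the limit $\hn(\hat t)$ has weight $0$.
\newline
3) Now $\partial'=\hbar^{-1}\ad\hn(\hat t)$ preserves each $C^\lambda$, and it acts there as $\lambda(t)$ modulo $\hbar$. Thus the $C^\lambda$ are the generalized eigenspaces of $\partial'$. Since $\partial'\hn=\hn\partial$, the morphism $\hn$ preserves weights.
\qed
\end{pf}

\end{section}

\begin{section}{The obstruction}

\begin{thm}\label{thmnolift}
Let $k\geq 2$ and $m\geq 2$. There is no deformation $\hA$ of $A$ for which $\nabla$ lifts to a continuous algebra morphism $\hA\to\hA^{\otimes k}$.
\end{thm}

In this section we assume that $\hA$ and $\hn$ exist, and that they are graded as in Lemma \ref{lemweights}. We choose homogeneous lifts of the basis elements of $\g$ and denote them by the same letters. In ordered monomials, $f$ and the $u_\theta$ come first, and $p$ comes last. Since the relations of $\hA$ are only known to first order, we will pass to leading terms for a filtration in which the unknown terms play no role.

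\begin{subsection}{A filtered bimodule}

Let $B\subset\hA$ be the subalgebra where $\sigma=0$. It consists of the series in $\hbar,\tor,q,z,v,a_i,p$. We have $\gamma\geq 0$ on $B$, and $B_{>0}$ denotes the ideal where $\gamma>0$. Among the generators of $B$, only $p$ has positive charge. Hence
\begin{equation}\label{eqcharge}
\text{every element of $B$ of positive charge lies in $Bp$.}
\end{equation}

Let $\Lambda=B^{\otimes k}$, so that $\hn(B)\subseteq\Lambda$, and let $\Lambda_0=(B/B_{>0})\otimes B^{\otimes(k-1)}$. The part $\hA_1$ of $\hA$ where $\sigma=1$ is a free right $B$-module with basis $f,u_\theta$. We consider the $\Lambda$-bimodule
\begin{equation*}
E=(\hA_1/\hA_1B_{>0})\otimes B^{\otimes(k-1)}.
\end{equation*}
It is a free right $\Lambda_0$-module with basis $f,u_\theta$. It decomposes as $E=\bigoplus_\ell E_\ell$, where the first factor of $E_\ell$ has $\gamma=-\ell$. The part $E_\ell$ of level $\ell$ is generated by $U_\ell$, together with $f$ if $\ell=0$. Right multiplication preserves levels.

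We say that $\hbar$ and the $p^{(s)}$ have order $1$, and that the other generators of $\Lambda$ have order $0$. An element has order $\geq d$ if all its ordered monomials have. Since commutators are divisible by $\hbar$, this is the filtration by the powers of the ideal $(\hbar,p^{(1)},\ldots,p^{(k)})$. In particular it is multiplicative. Note that
\begin{equation}\label{eqorder}
\text{every element of $\Lambda$ of charge $c$ has order $\geq c$.}
\end{equation}

The associated graded algebra of $\Lambda_0$ is
\begin{equation*}
\W=O[\hbar,p^{(1)},\ldots,p^{(k)}],\qquad [p^{(s)},g]=\hbar z^{(s)}\frac{\partial g}{\partial q^{(s)}}\quad(g\in O).
\end{equation*}
Here the $p^{(s)}$ commute with each other, and $O$ is the commutative power series algebra in the copies of $\tor,q,z$ in all factors and the copies of $v,a_i$ in the factors $2,\ldots,k$. The algebra $\W$ has no zero divisors.

We filter $E$ by giving order $0$ to $f$, and order $\ell-n$ to the basis elements of $U_\ell$. Then $\gr E=(Kf\oplus U)\otimes\W$ as a right $\W$-module.

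\begin{lem}\label{lemfiltered}
The left action of $\Lambda$ on $E$ respects the filtrations. On $\gr E$, the element $v^{(1)}$ acts as $0$, and $a_i^{(1)}$ acts as $\{a_i,\cdot\}\otimes\hbar$. The other generators act by left multiplication on $\W$.
\end{lem}

\begin{pf}
Only the first tensor factor needs consideration. Let $x$ be a generator of $B$, of order $o(x)$, and let $e$ be $f$ or some $u_\theta$. Then
\begin{equation*}
xe=ex+\hbar\{x,e\}+\hbar^2y
\end{equation*}
with $y$ homogeneous. In $E$, the term $ex$ vanishes if $x$ is $v$ or $a_i$. The term $\hbar\{x,e\}$ has the same order as $e$ if $x=a_i$ and $e\in U$. In the other cases it is zero or, for $x\in\tor$, of higher order than $ex$. It remains to show that $\hbar^2y$ has order $>o(x)+o(e)$ in $E$.

Let $e\in U_\ell$. Then $y$ has level $\ell-\gamma(x)$, hence order $\geq o(e)-\gamma(x)$. This suffices, since $\gamma(x)+o(x)\leq 1$.

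Let $e=f$. If $\gamma(x)=1$, then $y=0$ in $E$. Otherwise $y=fb+u_0b'$ in $E$, where $b'$ has charge $n+\chi(x)$. By (\ref{eqorder}), $u_0b'$ has order $\geq\chi(x)\geq o(x)-1$. The term $fb$ has order $\geq 0\geq o(x)-1$. This again suffices.
\qed
\end{pf}

Now we pass to the left $\Lambda$-module
\begin{equation*}
\bar E=E/E\,\hn(p),
\end{equation*}
with the induced levels and the induced filtration. The element $\hn(p)-p^+$ is divisible by $\hbar$ and has charge $1$, so it has order $\geq 2$. Thus $\hn(p)$ has the leading term $p^+$. As $\gr E$ is free over the domain $\W$, we get $\gr(E\,\hn(p))=(\gr E)p^+$. Hence
\begin{equation*}
\gr\bar E=(Kf\oplus U)\otimes\V,\qquad \V=\W/\W p^+.
\end{equation*}
The module $\V$ is free over $O[\hbar]$, with a basis given by the monomials in $p^{(1)},\ldots,p^{(k-1)}$.

Since $\hn(a_i)$ has $\gamma=1$, left multiplication by it is a sum $L_i+L_i'$, where $L_i$ lowers the level by one and $L_i'$ preserves it. Both operators respect the filtration. By Lemma \ref{lemfiltered}, they induce on $\gr\bar E$ the operators $\hbar\{a_i,\cdot\}$ and left multiplication by
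\begin{equation*}
X_i=\sum_{s\geq 2}a_i^{(s)}+v'Q^i\in O,\qquad\text{where }v'=\sum_{s\geq 2}v^{(s)}.
\end{equation*}
On $\gr E$, right multiplication by $\hn(a_i)$ induces right multiplication by $X_i$.

By (U2), the operators $\hbar\{a_i,\cdot\}$ have no common kernel on $U_\ell\otimes\V$ for $\ell\geq 1$. Looking at leading terms, we obtain:

\begin{lem}\label{lemlevel}
Let $y\in\bar E$ have level $\ell\geq 1$. If all $L_iy$ have order $\geq 0$, then $y$ has order $\geq 0$. \qed
\end{lem}

\end{subsection}

\begin{subsection}{Proof of Theorem \ref{thmnolift}}

\begin{pf}
1) In $\hA$ there are relations
\begin{equation}\label{eqrelation}
a_if=fb_i+\sum_\theta u_\theta c_{i\theta}
\end{equation}
with homogeneous elements $b_i,c_{i\theta}\in B$. Here $b_i\equiv a_i$ modulo $\hbar$, the charge of $b_i$ is $-i$, and the charge of $c_{i\theta}$ is $n-i-\vert\theta\vert$. Since $n>2(2m-1)$, it follows from (\ref{eqcharge}) that
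\begin{equation}\label{eqerror}
c_{i\theta}\in Bp\ \text{ if }\ell(\theta)\leq 1,\qquad c_{i\theta}b_j\in Bp\ \text{ if }\ell(\theta)=0.
\end{equation}
2) We project the part of $\hA^{\otimes k}$ with total weight $\sigma=1$ onto its summand $\hA_1\otimes B^{\otimes(k-1)}$, and then onto $E$. This is a morphism of $\Lambda$-bimodules. For $b\in B$, let $Y[b]\in\bar E$ be the class of the image of $\hn(fb)$, and let $Y_\ell[b]$ be its component of level $\ell$.

The image of $\hn(u_\theta)$ has components only in levels $\geq\ell(\theta)$, because $\gamma\geq 0$ on the factors $2,\ldots,k$. We multiply (\ref{eqrelation}) on the right by $b$ and apply $\hn$. By (\ref{eqerror}), the terms $u_\theta c_{i\theta}b$ contribute nothing to the following components, and we get
\begin{equation}\label{eqlevels}
L_iY_{\ell+1}[b]=Y_\ell[b_ib]-L_i'Y_\ell[b]\qquad\text{for }(\ell,b)=(0,1),\ (0,b_j),\ (1,1).
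\end{equation}
3) Modulo $\hbar$, the level $0$ component of the image of $\hn(f)$ in $E$ is $f+u_0P^n$. The coefficient of $u_0$ has charge $n$. So by (\ref{eqorder}), the terms divisible by $\hbar$ have order $\geq 1$. Consequently, for $b=1,\ b_i,\ b_ib_j$, the element $Y_0[b]$ has order $\geq 0$, and its class in $\gr_0\bar E$ is
\begin{equation*}
y_0[b]=(f+u_0P^n)X_b,\qquad\text{where }X_b=1,\ X_i,\ X_iX_j\text{ respectively.}
\end{equation*}
4) Let $b$ be $1$ or some $b_j$. By (\ref{eqlevels}) with $\ell=0$ and Lemma \ref{lemlevel}, the element $Y_1[b]$ has order $\geq 0$. Its class $y_1[b]$ in $\gr_0\bar E$ satisfies
\begin{equation*}
\hbar\{a_i,y_1[b]\}=y_0[b_ib]-X_iy_0[b]=-u_0[X_i,P^n]X_b.
\end{equation*}
In the same way, (\ref{eqlevels}) with $\ell=1$ shows that $Y_2[1]$ has order $\geq 0$, and that its class $y_2$ satisfies
\begin{equation*}
\hbar\{a_i,y_2\}=y_1[b_i]-X_iy_1[1].
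\end{equation*}
Combining the two formulas, we find
\begin{equation*}
\hbar^2\{a_j,\{a_i,y_2\}\}=-u_0[X_j,P^n]X_i+u_0X_i[X_j,P^n]=u_0\bigl[X_i,[X_j,P^n]\bigr].
\end{equation*}
5) We sum these equations with the coefficients of $\rho$. The left hand side gives $0$, by (U1). In $\W$ we have $\ad X_i=v'\ad Q^i$ and $[Q,P]=-\hbar w$. By (\ref{eqrho}), the right hand side therefore gives $u_0$ times the class in $\V$ of
\begin{equation*}
-2v'^{\,2}(\ad Q)^{2m}P^n=-2\,\frac{n!}{(n-2m)!}\;v'^{\,2}(\hbar w)^{2m}P^{n-2m}.
\end{equation*}
In the polynomial ring $\V/\hbar\V=O[p^{(1)},\ldots,p^{(k-1)}]$, the class of $P$ is $\sum_{s<k}(\zeta_s-\zeta_k)p^{(s)}\neq 0$. So the class of $P^{n-2m}$ in $\V$ is non-zero. As $\V$ is free over the domain $O[\hbar]$, the displayed element is non-zero in $\V$. This is a contradiction.
\qed
\end{pf}

\end{subsection}
\end{section}

\begin{section}{The Etingof-Kazhdan theorem and associativity}

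\begin{thm}\label{thmmain}
Let $K$ be a field of characteristic $0$. Let $\Po$ be a unitary operad which is generated by operations of bounded arity, but not by associative products. Then for every $r\geq 2$ there is a connected graded co-Poisson $\Po$-Hopf algebra, defined over $\Q$ and with a finite dimensional space of primitive elements, which has a quantization modulo $\hbar^r$ but has no quantization.
\end{thm}

\begin{pf}
Take $H_m$ from Proposition \ref{propexample}, with $2m-1\geq r$. A quantization would provide a lift of $\nabla_\alpha=\nabla$ for $\alpha\in W$, contradicting Theorem \ref{thmnolift}.
\qed
\end{pf}

\begin{cor}\label{corone}
\begin{itemize}
\item[(i)] Let $\Po$ be a unitary operad with one product, generated by operations of bounded arity. The Etingof-Kazhdan theorem holds for $\Po$ if and only if $\Po$ is $\As$ or $\Com$.
\item[(ii)] The conclusion of Theorem \ref{thmmain} holds for $\Mag_N$, $2\leq N\leq\omega$, and for $\Cmg_N$, $2\leq N<\omega$.
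\item[(iii)] Consider a non-trivial variety of unitary $K$-algebras with one bilinear multiplication, which is closed under tensor products. The Etingof-Kazhdan theorem holds for the Hopf algebras in this variety if and only if the variety is associative.
\end{itemize}
\end{cor}

\begin{pf}
1) A co-Poisson $\As$-Hopf algebra is the enveloping algebra of a Lie bialgebra \cite{Dr}, and it has a quantization by \cite{EK}. The operad $\Com$ is the case $c=1$ of Proposition \ref{propcom} below.

Conversely, if the theorem holds for $\Po$, then by Theorem \ref{thmmain} the operad $\Po$ is a quotient of $\As$. If two different words have the same image, we restrict to two letters which occur in them in different orders. This shows that the product is commutative, and (i) follows.
\newline
2) For finite $N$, assertion (ii) is a special case of Theorem \ref{thmmain}, since $\vee^2$ is not associative. Sending $\vee^k$ to the left-normed product defines a morphism of unitary operads $\Mag_\omega\to\Mag$. We pull back the examples for $\Mag$ along it. A quantization over $\Mag_\omega$ would restrict to a quantization over $\Mag$.
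\newline
3) The linear operad of a variety as in (iii) is a quotient of $K\Mag$. Since the variety is non-trivial and closed under tensor products, the counit $\alpha\mapsto 1$ and the diagonal $\alpha\mapsto\alpha\otimes\alpha$ descend to this quotient. The images of the trees are then group-like, so that distinct images are linearly independent. Thus the quotient is spanned freely by a unitary operad generated by one product, and (i) applies.
\qed
\end{pf}

With several products, the conclusion that $\Po$ is $\As$ or $\Com$ is no longer valid.

\begin{prop}\label{propcom}
The Etingof-Kazhdan theorem holds for the operad of $c\geq 1$ commutative associative products with a common unit.
\end{prop}

\begin{pf}
Let $A$ be the dual of a co-Poisson Hopf algebra over this operad. Commutative formal groups in characteristic $0$ are additive. So for each product the primitive elements of $A$ form a Lie subalgebra which maps isomorphically onto $\m/\m^2$. Let $\mathfrak l$ be this Lie algebra for the first product. Then $A$ is the completed symmetric algebra of $\mathfrak l$. The standard deformation $\hA_{\mathfrak l}$, with the comultiplication $x\mapsto x^+$ on $\mathfrak l$, quantizes the first product.

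Any other product is conjugate to the first one by a Poisson automorphism of $A$ which is the identity on $\m/\m^2$. The logarithm of this automorphism is a Poisson derivation, and it restricts to a $1$-cocycle $\mathfrak l\to\m^2$. Symmetrization is a morphism of $\mathfrak l$-modules, so it turns this cocycle into a derivation of $\hA_{\mathfrak l}$. This derivation raises the total degree in $\mathfrak l$ and $\hbar$, and it takes values in the kernel of $\varepsilon$. Its exponential therefore converges and preserves $\varepsilon$. Conjugating the standard comultiplication by it quantizes the other product.
\qed
\end{pf}

\begin{rem}{\rm
Theorem \ref{thmnolift} uses neither the unit nor any identity of the operad. The Poisson algebra $A$ itself has the deformation $\hU$. What cannot be quantized is one single operation, whichever deformation of $A$ is chosen.

For each operad of Theorem \ref{thmmain}, there is consequently no universal quantization formula. Moreover, there is no order $r$ such that quantizability modulo $\hbar^r$ implies quantizability.
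}
\end{rem}

\begin{rem}{\rm
Three cases are not decided here. For several associative products which are not all commutative, we do not prove the converse of Theorem \ref{thmmain}. Operads which need generators of unbounded arity are only covered when an argument like the one for $\Mag_\omega$ applies. Finally, our quantizations are coassociative, as required for Hopf algebras over an operad. The proof does not exclude deformations which are neither associative nor coassociative, which are also considered in \cite{MPS}.
}
\end{rem}

\end{section}

\end{document}
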